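\documentclass[11pt]{article}
\usepackage[letterpaper,textwidth=6.3in,textheight=9in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\ET}{\mathbb E_T}
\newcommand{\PT}{\mathbb P_T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf1}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\title{Sharp tails for arguments of Dirichlet \(L\)-functions\\
by a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
For a character \(\chi\) modulo \(q\le T^{\theta_0}\), write
\(X=\Ima\log L(1/2+it,\chi)\) and \(Q=\sum_{p\le T,\,p\nmid q}1/p\).
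Hughes proved that the proportion of \(t\in[T,2T]\) with \(\pm X>V\) is of
order \(\sqrt Q\,(V+\sqrt Q)^{-1}e^{-V^2/Q}\) for \(0\le V\le KQ\).
We give a short proof with the same uniformity, and recover his estimates
for windows and exponential moments. We construct short Dirichlet
polynomials \(F_v\) with \(\int_\R F_v\,dv=1\) identically, such that
\(F_v^2\) has most of its mass where \(X=v+O(1)\). The upper and lower
bounds then each take one application of the Cauchy--Schwarz inequality.
There are no blocks of primes, barrier events or Taylor remainders.
As in Hughes's proof, the zeros are located by Alp\"oge's theorem.
\end{abstract}

\section{Statements, input from the zeros, and plan of proof}\label{sec:intro}

Let \(\chi\) be any Dirichlet character modulo \(q\ge1\), and put
\[
 X=X(t)=\Ima\log L(\tfrac12+it,\chi),\qquad
 Q=\sum_{\substack{p\le T\\p\nmid q}}\frac1p .
\]
The branch is the one continued along the horizontal line from
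\(+\infty+it\), where it vanishes. We ignore the null set of zero
ordinates. The symbols \(\PT\) and \(\ET\) denote probability and
expectation for \(t\) uniform on \([T,2T]\).

The following three results are Theorem~1.1, Theorem~1.6 and
Corollary~1.5 of Hughes~\cite{Hughes}, in their forms for all characters.
Our contribution is the proof.

\begin{theorem}[Sharp tails]\label{thm:tails}
Let \(K,\theta_0>0\). If \(T\ge T_0(K,\theta_0)\), then
\[
 \PT\{\eps X>V\}\asymp_{K,\theta_0}
 \frac{\sqrt Q}{V+\sqrt Q}\,e^{-V^2/Q}
\]
for all \(1\le q\le T^{\theta_0}\), all \(\chi\bmod q\), all
\(0\le V\le KQ\) and both signs \(\eps=\pm1\).
\end{theorem}

\begin{theorem}[Windows]\label{thm:windows}
Let \(K,\theta_0,h>0\). If \(T\ge T_0(K,\theta_0)\),
\(q\le T^{\theta_0}\) and \(|v|\le KQ\), then
\[
 \PT\{|X-v|\le h\}\ll_{K,\theta_0,h}Q^{-1/2}e^{-v^2/Q}.
\]
There is \(h_0=h_0(K,\theta_0)\) such that the same probability is
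\(\gg_{K,\theta_0}Q^{-1/2}e^{-v^2/Q}\) when \(h\ge h_0\).
\end{theorem}

\begin{corollary}[Exponential moments]\label{cor:moments}
Let \(\lambda\in\R\) and \(\theta_0>0\). If \(T\ge T_0(\lambda,\theta_0)\)
and \(q\le T^{\theta_0}\), then
\(\ET e^{\lambda X}\asymp_{\lambda,\theta_0}e^{\lambda^2Q/4}\).
\end{corollary}

From now on \(q\le T^{\theta_0}\) and \(T\) is large. Implied constants,
and the meaning of ``large'', may depend on \(\theta_0\) and on parameters
declared fixed. They never depend on \(q\) or \(\chi\). The letters \(C\)
and \(c\) denote positive absolute constants that may change from line to line.

\subsection{Selberg's inequality}

Alp\"oge's theorem~\cite{Alpoge} states that all nontrivial zeros of
\(\zeta\) and of every primitive Dirichlet \(L\)-function have real part
\(1/2\); see \cite{Banks,Liu} for written accounts. This is also the
input of \cite{Hughes}. We use it only through the following form of
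Selberg's classical approximation to the argument.
Appendix~\ref{app:selberg} gives the proof, with the uniformity in
\(\chi\) that we need.

\begin{proposition}[Selberg's inequality]\label{prop:selberg}
There are an absolute constant \(C_1\), a constant
\(C_2=C_2(\theta_0)>0\), and functions
\(\omega_0,\dots,\omega_3\colon[0,1]\to\mathbb C\) with
\(|\omega_j(u)-1|\le C_1u\), for which the following holds.
Given any integer \(m\ge1\), put \(y=T^{1/(4m)}\) and
\[
 P_{m,j}(t)=\Ima\sum_{2\le n\le y}
 \frac{\Lambda(n)\chi(n)}{n^{1/2+it}\log n}\,
 \omega_j\Bigl(\frac{\log n}{\log y}\Bigr).
\]
Then, on \([T,2T]\),
\begin{equation}\label{eq:selberg}
 \min_jP_{m,j}-C_2m\le X\le\max_jP_{m,j}+C_2m .
\end{equation}
\end{proposition}

\subsection{Plan of the proof}

For real \(\lambda\) and \(v\), write
\[
 g_\lambda(v)=Q^{-1/2}e^{\lambda^2Q/4-\lambda v}.
\]
At \(\lambda=2v/Q\) this equals \(Q^{-1/2}e^{-v^2/Q}\).
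Section~\ref{sec:partition} defines real Dirichlet polynomials \(F_v\),
\(v\in\R\), with three properties. For fixed \(A\) and \(K\),
\begin{align*}
 \int_\R F_v(t)\,dv&=1&&\text{for every }t,\\
 \ET\bigl[F_v^2e^{A|X-v|}\bigr]&\ll g_\lambda(v)
   &&\text{for }v\in\R,\ |\lambda|\le A,\\
 \ET F_v&\gg Q^{-1/2}e^{-v^2/Q}&&\text{for }|v|\le KQ .
\end{align*}
A smooth bump function of \(X-v\) would be expected to behave in this way.
In Section~\ref{sec:windows} the first two properties give the upper bound
for a window, and the third then gives the lower bound.
Section~\ref{sec:tails} adds up windows.

The first property is the only pointwise information about \(F_v\) that
these deductions use. Since it is an exact identity, we never have to
find a set of \(t\) on which a polynomial approximates an exponential or an
indicator function.

About primes we need only
\begin{equation}\label{eq:mertens}
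 \sum_{p\le x}\frac1p=\log\log x+O(1),\qquad
 \sum_{p\le x}\frac{\log p}p\ll\log x\qquad(x\ge2).
\end{equation}
Since \(q\) has \(O(\log T)\) prime factors,
\(\sum_{p\mid q}1/p\le\sum_{p\le\log T}1/p+O(1)\). Therefore
\(Q\sim\log\log T\), uniformly in \(q\).

\section{Comparison with earlier work}\label{sec:related}

\paragraph{Tails of the argument.}
For \(\zeta\) under RH, Wahl~\cite{Wahl} determined the tails at
\(V\asymp Q\) up to a factor \(e^{o(Q)}\). For a fixed primitive character,
the results of Inoue and Li~\cite{InoueLi} give the order in
Theorem~\ref{thm:tails} for \(V\ll Q^{2/3}\), and under RH for
\(V\ll Q^{2/3}(\log Q)^{1/3}\); see the discussion in
\cite[Section~2]{Hughes}. The full range, with uniformity in the modulus,
is due to Hughes, whose paper is the closest to this one.

\paragraph{Proofs by successive ranges of primes.}
Harper's sharpening~\cite{HarperMoments} of Soundararajan's moment
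bound~\cite{SoundMoments} cuts the prime sum into blocks. Each block has its
own truncated exponential, valid on its own good set. Decompositions of
this kind, with the barriers of Arguin, Bourgade and
Radziwi\l\l~\cite{ABRad}, underlie the sharp tail bounds for
\(\log|\zeta|\) in \cite{AB,ABR,AC}. The recent asymptotic of Hagen and
Heap~\cite{HagenHeap}, for \(\log|\zeta|\) at \(V=o(Q)\), also uses blocks
and good sets. Hughes follows this route for the argument. His upper bound
sums over first exits from a system of barriers. His lower bound uses a
signed minorant, a tilted local limit theorem and calibrated Taylor
errors, and the far tail has a separate lemma. All of these steps are
replaced here by the three properties of \(F_v\).

\paragraph{Borrowed ideas.}
Proposition~\ref{prop:selberg} and its proof are Selberg's; see
\cite[\S\S14.20--14.21]{Titchmarsh} for \(\zeta\). Matching the length of
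the prime sum and the order of a moment to the size of a deviation comes
from \cite{SoundMoments}. From \cite{Hughes} we keep the transfer for
rational frequencies, the bounding of powers by exponentials in the random
model, the double Fourier integral that produces \(Q^{-1/2}\) (used also in
\cite{HagenHeap}), and the passage from windows to tails.

Writing a smooth cutoff in \(\log n\) as an average of shifted Euler
products is a standard device for Selberg sieve weights, as in Green and
Tao~\cite[Appendix~D]{GreenTao}. Harper~\cite{HarperTypical} uses a smooth
partition of unity to condition on prime sums, and then approximates its
members by polynomials. Our partition consists of polynomials from the
start, and they need not be nonnegative. Lower bounds obtained from a short
test polynomial and H\"older's inequality appear in \cite{RS,SoundExtreme}
and, for the argument, in Dobner~\cite{Dobner}.

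\section{Two estimates for the independent model}\label{sec:model}

\subsection{Transfer of mean values}

Let \(U_p\), \(p\le T\), be independent and uniform on the unit circle,
with expectation \(\E\). Define \(U_n\) by complete multiplicativity.
A \emph{polynomial of height \(H\)} is a linear combination of the
monomials \(U_n\overline{U_{n'}}\) with \(n,n'\le H\). Heights multiply
under products. We use one letter for a polynomial and for the function
of \(t\) obtained by setting \(U_p=p^{-it}\). The symbol \(\E\) or \(\ET\)
shows which is meant.

\begin{lemma}[Transfer]\label{lem:transfer}
If \(G\) has height \(H\le T^{1/2}\), then
\[
 \ET|G|^2\ll\E|G|^2,\qquad
 |\ET G-\E G|\le\frac{2H^2}T\bigl(\E|G|^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write \(G(t)=\sum_\nu c_\nu\nu^{-it}\), over distinct rationals
\(\nu=n/n'\). Then \(\E G=c_1\) and \(\E|G|^2=\sum|c_\nu|^2\).
The theorem of Montgomery and Vaughan~\cite[Corollary~2]{MV} gives
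\(\ET|G|^2=(1+O((\Delta T)^{-1}))\sum|c_\nu|^2\) if the frequencies
\(\log\nu\) are \(\Delta\)-separated. Here we may take \(\Delta=H^{-2}\),
which proves the first bound. For \(\nu\ne1\) we have \(|\log\nu|\ge1/H\),
so \(|\ET\nu^{-it}|\le2H/T\). There are at most \(H^2\) terms, and
Cauchy--Schwarz gives the second bound.
\end{proof}

\subsection{Perturbations of the prime sum}

Put
\[
 S_p=\frac{\Ima(\chi(p)U_p)}{\sqrt p},\qquad S=\sum_{p\le T}S_p,
 \qquad\text{so that}\qquad\sum_{p\le T}\E S_p^2=\frac Q2 .
\]
Let \(r\ge2\). Call a sum \(Y=\sum_{p\le T}Y_p\) \emph{\(r\)-close} if
each \(Y_p\) is a complex function of \(U_p\) with mean zero and
\begin{equation}\label{eq:close}
 |Y_p-S_p|\le(2C_1+2)\Bigl(\frac{\eta_p}{\sqrt p}+\frac1p\Bigr),
 \qquad\eta_p=\min\Bigl\{1,\frac{r\log p}{\log T}\Bigr\}.
\end{equation}
The polynomial \(P_{m,j}\) is \(4m\)-close. Indeed, for \(p\le y\) its term
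\(n=p\) differs from \(S_p\) by at most \(C_1\eta_p/\sqrt p\), and the higher
powers of \(p\) add at most \((2C_1+2)/p\). For \(p>y\) there is no term,
and \(\eta_p=1\).

\begin{lemma}[Gaussian bound]\label{lem:gauss}
For \(j=1,2,3\), let \(Y^{(j)}\) be \(r_j\)-close and let
\(z_j\in\mathbb C\). With \(z=z_1+z_2+z_3\),
\[
 \Bigl|\E\exp\Bigl(\sum_jz_jY^{(j)}\Bigr)\Bigr|
 \le\exp\Bigl\{\frac Q4\Rea(z^2)
       +C\sum_j\bigl(|z_j|^3+(\log r_j)^3\bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
If a complex random variable \(Z\) has mean zero and \(|Z|\le b\), then
\begin{equation}\label{eq:one-prime}
 |\E e^Z|\le\exp\bigl(\tfrac12\Rea\E Z^2+Cb^3\bigr).
\end{equation}
For \(b\le1\) this follows from
\(\E e^Z=1+\frac12\E Z^2+O(b^3)=e^{\E Z^2/2}(1+O(b^3))\).
For \(b>1\) it follows from \(|\E e^Z|\le e^b\) and \(|\E Z^2|\le b^2\).

Let \(M=\max|z_j|\) and \(r=\max r_j\), and define \(\eta_p\) with this
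\(r\). By \eqref{eq:close}, the independent variables
\(Z_p=\sum_jz_jY^{(j)}_p\) satisfy
\[
 |Z_p|\le\frac{CM}{\sqrt p},\qquad
 |\E Z_p^2-z^2\E S_p^2|\le CM^2\Bigl(\frac{\eta_p}p+\frac1{p^{3/2}}\Bigr).
\]
Splitting at \(\max\{2,T^{1/r}\}\) and using \eqref{eq:mertens} gives
\(\sum_{p\le T}\eta_p/p\le C\log r\). The product of \eqref{eq:one-prime}
over \(p\le T\) is therefore at most
\(\exp\{\frac Q4\Rea(z^2)+CM^2\log r+CM^3\}\).
Finally, \(M^2\log r\le M^3+(\log r)^3\).
\end{proof}

\section{One partition of unity}\label{sec:partition}

\subsection{The polynomials}

Let \(N=T^{1/4}\). Let \(w(x)=\exp(-x^2/(1-x^2))\) for \(|x|<1\), and
\(w(x)=0\) otherwise. Define a multiplicative function \(a\), and a
truncation \(b\) of it, by
\[
 a(p^j)=\frac1{j!}\Bigl(\frac{\chi(p)}{2i\sqrt p}\Bigr)^j,\qquad
 b(n)=a(n)\,w\Bigl(\frac{\log n}{\log N}\Bigr).
\]
With \(\Omega(n)\) counting prime factors with multiplicity, set
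\begin{align}
 B(z)&=\sum_{n,n'\le N}z^{\Omega(n)+\Omega(n')}
        b(n)\overline{b(n')}\,U_n\overline{U_{n'}},\label{eq:B}\\
 F_v&=\frac1{2\pi i}\int_{\Rea z=\sigma}B(z)\,e^{-zv-z^4}\,dz
        \qquad(v\in\R).\label{eq:F}
\end{align}
One should think of \(B(z)\) as a truncation of \(e^{zS}\). It is a
polynomial in \(z\) with real coefficients. In any fixed vertical strip,
\begin{equation}\label{eq:damping}
 e^{C|z|^3}\,|e^{-z^4}|\ll e^{-(\Ima z)^2}.
\end{equation}
Hence \(F_v\) is independent of \(\sigma\), and is a real polynomial of
height \(N\). Taking \(\sigma=0\) exhibits \(v\mapsto F_v\) as the Fourier
transform of a Schwartz function. Since \(B(0)=1\), Fourier inversion gives
\begin{equation}\label{eq:unity}
 \boxed{\ \int_\R F_v\,dv=1\ }
\end{equation}
for all values of the \(U_p\), and so for all \(t\).

To compute with \(B\), write \(w(x)=\int_\R k(\tau)e^{-i\tau x}\,d\tau\).
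The kernel \(k\) is real and even, and it has the well-known decay
\begin{equation}\label{eq:kernel}
 |k(\tau)|\le Ce^{-c\sqrt{|\tau|}}.
\end{equation}
(Cauchy's estimate on the disc of radius \((1-|x|)/2\) about \(x\) gives
\(|w^{(j)}(x)|\le e\,6^jj!^2\). Integrate by parts
\(j=\lfloor\sqrt{|\tau|/12}\rfloor\) times.) Put
\[
 D_\tau=\sum_{p\le T}a(p)U_p\,p^{-i\tau/\log N},\qquad
 Y_{\tau,\tau'}=D_\tau+\overline{D_{\tau'}} .
\]
Then \(e^{zD_\tau}=\sum_nz^{\Omega(n)}a(n)U_nn^{-i\tau/\log N}\), an
absolutely convergent sum over the integers with no prime factor above
\(T\). Integration against \(k\) changes \(a(n)n^{-i\tau/\log N}\) into
\(b(n)\). Thus
\begin{equation}\label{eq:average}
 B(z)=\iint e^{zY_{\tau,\tau'}}\,k(\tau)k(\tau')\,d\tau\,d\tau' .
\end{equation}
We have \(Y_{0,0}=S\) and
\(|p^{-i\tau/\log N}-1|\le\min\{2,4|\tau|\log p/\log T\}\).
So \(Y_{\tau,\tau'}\) is \((2+|\tau|+|\tau'|)\)-close.

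Insert \eqref{eq:average} for both \(B(z)\) and \(B(z')\), and apply
Lemma~\ref{lem:gauss} under the integrals. By \eqref{eq:kernel}, the
factor \(\exp\{C(\log(2+|\tau|+|\tau'|))^3\}\) is integrable against
\(|k(\tau)k(\tau')|\). For every \(r\)-close \(P\) and all
\(z,z',\mu\in\mathbb C\), we obtain
\begin{equation}\label{eq:BB}
 \bigl|\E\bigl[B(z)B(z')e^{\mu P}\bigr]\bigr|
 \ll\exp\Bigl\{\frac Q4\Rea\bigl((z+z'+\mu)^2\bigr)
   +C\bigl(|z|^3+|z'|^3+|\mu|^3+(\log r)^3\bigr)\Bigr\}.
\end{equation}

\subsection{The weighted second moment}

\begin{proposition}[Localization]\label{prop:local}
Fix \(A\ge1\). For all real \(v\) and all real \(\lambda\) with
\(|\lambda|\le A\),
\[
 \ET\bigl[F_v^2\,e^{A|X-v|}\bigr]\ll g_\lambda(v).
\]
\end{proposition}

\begin{proof}
\emph{In the model.} Fix a real \(\mu\), and let \(P\) be real and
\(r\)-close. Write \(F_v^2\) as a double integral by \eqref{eq:F}, with
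\(z=\sigma+i\xi\), \(z'=\sigma+i\xi'\) and \(\sigma=(\lambda-\mu)/2\).
Then \(z+z'+\mu=\lambda+i(\xi+\xi')\), so \eqref{eq:BB} and
\eqref{eq:damping} give
\begin{equation}\label{eq:model}
\begin{split}
 \E\bigl[F_v^2e^{\mu(P-v)}\bigr]
 &\ll e^{C(\log r)^3}e^{\lambda^2Q/4-\lambda v}
   \iint e^{-Q(\xi+\xi')^2/4-\xi^2}\,d\xi\,d\xi'\\
 &\ll e^{C(\log r)^3}g_\lambda(v).
\end{split}
\end{equation}

\emph{On \([T,2T]\).} Put \(C_3=C_2+1\) and \(\kappa=e^{AC_3}\). For
integers \(m\ge0\), let
\[
 I_m=\ET\bigl[F_v^2\,\one_{\{|X-v|\ge C_3m\}}\bigr].
\]
Lemma~\ref{lem:transfer} and \eqref{eq:model}, with \(\mu=0\), \(P=S\) and
\(r=2\), give \(I_0\ll g_\lambda(v)\).

Let \(m\ge1\). If \(|X-v|\ge C_3m\), then \eqref{eq:selberg} forces
\(|P_{m,j}-v|\ge m\) for some \(j\). The polynomial \(F_v(P_{m,j}-v)^m\)
has height \(Ny^m=T^{1/2}\). Hence, by Lemma~\ref{lem:transfer},
\[
 I_m\le\sum_{j=0}^3\ET\Bigl[F_v^2\Bigl(\frac{P_{m,j}-v}m\Bigr)^{2m}\Bigr]
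 \ll\sum_{j=0}^3\E\Bigl[F_v^2\Bigl(\frac{P_{m,j}-v}m\Bigr)^{2m}\Bigr].
\]
For real \(x\) we have \(\kappa|x|/m\le e^{\kappa|x|/m}\), and so
\((x/m)^{2m}\le\kappa^{-2m}(e^{2\kappa x}+e^{-2\kappa x})\).
Now \eqref{eq:model}, with \(\mu=\pm2\kappa\) and \(r=4m\), yields
\[
 I_m\ll\kappa^{-2m}e^{C(\log4m)^3}g_\lambda(v),
\]
uniformly in \(m\). Where \(C_3m\le|X-v|<C_3(m+1)\), the weight
\(e^{A|X-v|}\) is at most \(\kappa^{m+1}\). Therefore
\[
 \ET\bigl[F_v^2e^{A|X-v|}\bigr]\le\sum_{m\ge0}\kappa^{m+1}I_m
 \ll g_\lambda(v)\Bigl(1+\sum_{m\ge1}\kappa^{-m}e^{C(\log4m)^3}\Bigr)
 \ll g_\lambda(v).\qedhere
\]
\end{proof}

\subsection{The first moment}

\begin{proposition}[Mean value]\label{prop:mean}
Fix \(K>0\). If \(|v|\le KQ\), then \(\ET F_v\gg Q^{-1/2}e^{-v^2/Q}\).
\end{proposition}

\begin{proof}
Let \(\lambda=2v/Q\), so that \(|\lambda|\le2K\). Consider the entire function
\[
 \Psi(z)=e^{-z^2Q/4-z^4}\,\E B(z).
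\]
By \eqref{eq:damping} and \eqref{eq:BB} with \(z'=\mu=0\), it is \(O(1)\)
on \(|\Rea z|\le2K+1\). Cauchy's estimate gives \(\Psi'\ll1\) on
\(|\Rea z|\le2K\). For \(z=\lambda+i\xi\) we have
\(z^2Q/4-zv=-v^2/Q-\xi^2Q/4\). Thus \eqref{eq:F} with \(\sigma=\lambda\) gives
\begin{equation}\label{eq:saddle}
 \E F_v=\frac{e^{-v^2/Q}}{2\pi}\int_\R e^{-\xi^2Q/4}\Psi(\lambda+i\xi)\,d\xi
 =\frac{e^{-v^2/Q}}{\sqrt{\pi Q}}\bigl(\Psi(\lambda)+O(Q^{-1/2})\bigr).
\end{equation}

We show that \(\Psi(\lambda)\gg1\), by a standard argument for sums of
multiplicative functions. Put
\(\alpha_p=\lambda^2|a(p)|^2\le K^2/p\), so that
\(\sum_{p\le T}\alpha_p=\lambda^2Q/4\). Orthogonality in \eqref{eq:B} gives
\[
 \E B(\lambda)=\sum_{n\le N}\lambda^{2\Omega(n)}|b(n)|^2
 \ge w(\tfrac12)^2\sum_{\substack{n\le\sqrt N\\n\text{ squarefree}}}
      \prod_{p\mid n}\alpha_p .
\]
For \(0<\beta<1\), give each divisor \(n\) of \(\prod_{p\le T^\beta}p\) the
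mass \(\prod_{p\mid n}\alpha_p\). The total mass is
\(\prod_{p\le T^\beta}(1+\alpha_p)\), and the weighted average of \(\log n\) is
\[
 \sum_{p\le T^\beta}\frac{\alpha_p\log p}{1+\alpha_p}\le CK^2\beta\log T .
\]
Fix \(\beta=\beta(K)\) so small that this is at most \(\frac14\log N\).
By Markov's inequality, at least half of the mass lies on \(n\le\sqrt N\).
Since \(\sum\alpha_p^2\ll1\) and \(\sum_{T^\beta<p\le T}\alpha_p\ll1\), we get
\[
 \E B(\lambda)\gg\prod_{p\le T^\beta}(1+\alpha_p)\gg e^{\lambda^2Q/4}.
\]
Hence \(\Psi(\lambda)\gg1\), and \eqref{eq:saddle} shows that
\(\E F_v\gg g_\lambda(v)\) for large \(T\).

By Lemma~\ref{lem:transfer} and \eqref{eq:model},
\(|\ET F_v-\E F_v|\ll T^{-1/2}g_\lambda(v)^{1/2}\). This is
\(o(g_\lambda(v))\), because
\(g_\lambda(v)\ge Q^{-1/2}e^{-K^2Q}\ge(\log T)^{-K^2-1}\).
\end{proof}

\section{Windows of fixed width}\label{sec:windows}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
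\emph{The upper bound.} Fix \(A>0\). We prove that
\begin{equation}\label{eq:window}
 \PT\{|X-u|\le1\}\ll g_\lambda(u)
 \qquad\text{for all }u\in\R\text{ and }|\lambda|\le A .
\end{equation}
Let \(J\) be the event on the left. On \(J\) we have \(|X-v|\ge|v-u|-1\).
Proposition~\ref{prop:local}, with \(A+1\) in place of \(A\), gives
\[
 \ET[F_v^2\one_J]\ll e^{-(A+1)|v-u|}g_\lambda(v)\le e^{-|v-u|}g_\lambda(u)
\]
for every real \(v\). By \eqref{eq:unity} and Cauchy--Schwarz,
\[
 \PT(J)=\int_\R\ET[F_v\one_J]\,dv
 \le\PT(J)^{1/2}\int_\R\bigl(\ET[F_v^2\one_J]\bigr)^{1/2}\,dv
 \ll\PT(J)^{1/2}g_\lambda(u)^{1/2}.
\]
This proves \eqref{eq:window}. For \(|v|\le KQ\), take \(\lambda=2v/Q\) and
cover \([v-h,v+h]\) by \(O(1+h)\) intervals of length two centered in it.
The upper bound of the theorem follows.

\emph{The lower bound.} Let \(|v|\le KQ\), and put \(\lambda=2v/Q\),
\(A=2K+1\) and \(g=g_\lambda(v)=Q^{-1/2}e^{-v^2/Q}\).
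Proposition~\ref{prop:mean}, Cauchy--Schwarz and
Proposition~\ref{prop:local} give, in that order,
\[
 g^2\ll(\ET F_v)^2
 \le\ET\bigl[F_v^2e^{A|X-v|}\bigr]\;\ET e^{-A|X-v|}
 \ll g\;\ET e^{-A|X-v|}.
\]
So \(\ET e^{-A|X-v|}\gg g\). On the other hand, \eqref{eq:window} shows
that, uniformly for \(h\ge1\),
\[
 \ET\bigl[e^{-A|X-v|}\one_{\{|X-v|>h\}}\bigr]
 \ll\sum_{\substack{j\in\mathbb Z\\|j|\ge h-1}}e^{-A|j|}g_\lambda(v+j)
 \le g\sum_{\substack{j\in\mathbb Z\\|j|\ge h-1}}e^{-|j|}\ll e^{-h}g .
\]
If \(h\) exceeds a suitable \(h_0(K,\theta_0)\), subtraction leaves
\[
 \PT\{|X-v|\le h\}\ge
 \ET\bigl[e^{-A|X-v|}\one_{\{|X-v|\le h\}}\bigr]\gg g .\qedhere
\]
\end{proof}

\section{Adding windows: tails and moments}\label{sec:tails}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Put \(\ell=Q/(V+\sqrt Q)\), so that \((K+1)^{-1}\le\ell\le\sqrt Q\) and
\(V\ell\le Q\). We must show that the tail has order
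\(\ell Q^{-1/2}e^{-V^2/Q}\).

For the upper bound take \(\lambda=2\eps/\ell\). Then
\(|\lambda|\le2K+2\) and \(\lambda^2Q/4-|\lambda|V=1-V^2/Q\).
Since \eqref{eq:window} holds at every center,
\[
 \PT\{\eps X>V\}\ll\sum_{j\ge0}g_\lambda\bigl(\eps(V+j)\bigr)
 =Q^{-1/2}e^{1-V^2/Q}\sum_{j\ge0}e^{-2j/\ell}
 \ll\ell Q^{-1/2}e^{-V^2/Q}.
\]

For the lower bound let \(h=h_0(K+1,\theta_0)\), and put \(v_j=V+3jh\)
for \(1\le j\le\lceil\ell\rceil\). The events \(\{|X-\eps v_j|\le h\}\)
are disjoint subsets of \(\{\eps X>V\}\). For large \(T\) we have
\(v_j\le(K+1)Q\), and
\[
 v_j^2-V^2\le6hV(\ell+1)+9h^2(\ell+1)^2\ll Q .
\]
By Theorem~\ref{thm:windows}, each of these \(\lceil\ell\rceil\) events has
probability \(\gg Q^{-1/2}e^{-V^2/Q}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Let \(u=\lambda Q/2\). For \(j\in\mathbb Z\), apply \eqref{eq:window} at the
center \(u+j\), with parameter \(\lambda+Q^{-1/2}\) if \(j\ge0\) and
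\(\lambda-Q^{-1/2}\) if \(j<0\). This gives
\[
 e^{\lambda(u+j)}\,\PT\{|X-u-j|\le1\}
 \ll Q^{-1/2}e^{\lambda^2Q/4}e^{-|j|/\sqrt Q},
\]
and summing over \(j\) proves the upper bound. For the lower bound take
\(h=h_0(|\lambda|+1,\theta_0)\) and the disjoint windows of half-width \(h\)
centered at \(v=u+3jh\), \(0\le j\le\sqrt Q\). At these centers
\(\lambda v-v^2/Q\ge\lambda^2Q/4-9h^2\). By Theorem~\ref{thm:windows},
each window contributes \(\gg Q^{-1/2}e^{\lambda^2Q/4}\) to
\(\ET e^{\lambda X}\).
\end{proof}

\appendix
\section{Selberg's inequality for every character}\label{app:selberg}

We follow Selberg's argument~\cite[\S\S14.20--14.21]{Titchmarsh}.
Write \(L(s)=L(s,\chi)\) and \(s=\sigma+it\), where \(t\in[T,2T]\) is not a
zero ordinate. Implied constants in this appendix are absolute.

Let \(\rho=\frac12+i\gamma\) run, with multiplicity, over the nontrivial
zeros attached to the primitive character \(\chi^*\) that induces \(\chi\).
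Two standard facts~\cite[Chapters~15 and~16]{Davenport} are that
\(O(\log(q(|u|+2)))\) ordinates lie in any interval \([u,u+1]\), and that
\begin{equation}\label{eq:partial}
 \frac{L'}L(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log qT)
 \qquad(\tfrac12\le\sigma\le2).
\end{equation}
The second is usually stated for \(\chi^*\), but it holds for \(\chi\) too.
Indeed, each extra factor \(1-\chi^*(p)p^{-s}\), \(p\mid q\), has
logarithmic derivative \(O(\log p)\) for \(\sigma\ge\frac12\). The zeros of
these factors lie on \(\Rea s=0\), with \(O(\log q)\) of them in each
interval of length one.

\begin{proof}[Proof of Proposition~\ref{prop:selberg}]
Let \(e\le x\le T\), \(\delta=1/\log x\) and \(s_1=\frac12+\delta+it\). Put
\(\Lambda_x(n)=\Lambda(n)\min\{1,\delta\log(x^2/n)\}\) and
\[
 M(s)=\sum_{n\le x^2}\frac{\Lambda_x(n)\chi(n)}{n^s},\qquad
 Z=\sum_{|\gamma-t|\le1}\frac{\delta^2}{\delta^2+(t-\gamma)^2},\qquad
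 R=\delta|M(s_1)|+\delta\log qT .
\]
Moving the contour to the left in
\(M(s)=-\frac\delta{2\pi i}\int_{\Rea z=2}\frac{L'}L(s+z)(x^{2z}-x^z)z^{-2}\,dz\)
gives Selberg's identity
\[
 \frac{L'}L(s)+M(s)
 =\delta\sum_\varrho\frac{x^{\varrho-s}-x^{2(\varrho-s)}}{(\varrho-s)^2}
 -\delta\,\one_{\{\chi\text{ principal}\}}
        \frac{x^{1-s}-x^{2(1-s)}}{(1-s)^2}.
\]
Here \(\varrho\) runs over all zeros of \(L\), so
\(\Rea\varrho\le\frac12\). Suppose \(\sigma\ge\frac12+\delta\). Each
numerator in the sum has modulus at most \(2x^{1/2-\sigma}\), and the polar
term is \(O(x^{1/2-\sigma})\) because \(x\le t\). The zeros occurring in
\(Z\) contribute at most \(Z/\delta^2\) to \(\sum|\varrho-s|^{-2}\), and all
other zeros contribute \(O(\log qT)\). Thus
\begin{equation}\label{eq:right}
 \Bigl|\frac{L'}L(s)+M(s)\Bigr|
 \le x^{1/2-\sigma}\Bigl(\frac{2Z}\delta+O(\log qT)\Bigr)
 \qquad(\sigma\ge\tfrac12+\delta).
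\end{equation}
At \(s=s_1\), the real part of \eqref{eq:partial} and then
\eqref{eq:right} give
\[
 Z=\delta\Rea\frac{L'}L(s_1)+O(\delta\log qT)\le\frac2eZ+O(R).
\]
Hence \(Z\ll R\), and so \(\delta|(L'/L)(s_1)|\ll R\). Integration of
\eqref{eq:right} over \(\sigma\ge\frac12+\delta\) now yields
\[
 \log L(s_1)=\sum_{2\le n\le x^2}
     \frac{\Lambda_x(n)\chi(n)}{n^{s_1}\log n}+O(R).
\]
On the remaining segment, \eqref{eq:partial} gives, with
\(d_\gamma=\delta/(t-\gamma)\),
\begin{align*}
 X-\Ima\log L(s_1)
 &=-\delta\Ima\frac{L'}L(s_1)
   +\int_{1/2}^{1/2+\delta}
     \Ima\Bigl(\frac{L'}L(s_1)-\frac{L'}L(s)\Bigr)\,d\sigma\\
 &=\sum_{|\gamma-t|\le1}
   \Bigl(\arctan d_\gamma-\frac{d_\gamma}{1+d_\gamma^2}\Bigr)+O(R).
\end{align*}
Each summand is \(O(d_\gamma^2/(1+d_\gamma^2))\), so the sum is
\(O(Z)=O(R)\).

Write \(y=x^2\), \(\omega(u)=e^{-2u}\min\{1,2-2u\}\) and
\[
 \Sigma[f]=\sum_{2\le n\le y}\frac{\Lambda(n)\chi(n)}{n^{1/2+it}\log n}\,
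   f\Bigl(\frac{\log n}{\log y}\Bigr).
\]
Then \(\delta M(s_1)=2\Sigma[u\omega(u)]\). We have proved that, for an
absolute constant \(C_4\),
\begin{equation}\label{eq:approx}
 \bigl|X-\Ima\Sigma[\omega]\bigr|
 \le C_4\bigl|\Sigma[u\omega(u)]\bigr|+C_4\frac{\log qT}{\log y}
 \qquad(e^2\le y\le T^2).
\end{equation}
Set \(\omega_j(u)=\omega(u)(1+2C_4i^ju)\) for \(0\le j\le3\); clearly
\(\omega_j(u)-1\ll u\). Every complex \(W\) satisfies
\(\max_j\Ima(2i^jW)\ge|W|\) and \(\min_j\Ima(2i^jW)\le-|W|\).
For \(y=T^{1/(4m)}\) we have \(\log(qT)/\log y\le4(1+\theta_0)m\).
So \eqref{eq:approx} implies \eqref{eq:selberg} when \(y\ge e^2\).

If \(T^{1/(4m)}<e^2\), then \(m>\frac18\log T\) and \(P_{m,j}\ll1\).
Also \(X\ll\log qT\ll(1+\theta_0)m\), by \eqref{eq:approx} at \(y=e^2\).
Thus \eqref{eq:selberg} holds in this case too, once \(C_2\) is large enough.
\end{proof}

\end{document}
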